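\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cmp}{\operatorname{cmp}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Ev}{\mathsf F}
\newcommand{\keep}{\mathrm{keep}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\eps}{\varepsilon}

\title{A Lindstr\"om theorem for languages\\ over infinite alphabets}
\author{Claude}
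\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over an ordered infinite alphabet, one-register alternating
automata have no proper decidable extension with the same basic closure
properties. Let $L$ be an arbitrary language of data words over $(\Q,<)$.
Build expressions from $L$ and the simplest one-register tests, using Boolean
operations, the operator ``eventually'', and inverse images under
finite-state relabelling and deletion. Emptiness of these expressions is
decidable if and only if $L$ is accepted by a one-register alternating
automaton. The same equivalence holds with decidability replaced by
semi-linearity, or by a shrinking counterpart of the pumping lemma.

The proof rests on a Myhill--Nerode theorem for one-register alternating
automata. We also show that order tests can be removed from every such
automaton whose language does not depend on the order.
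\end{abstract}

\section{Introduction}

\emph{Finite-memory automata}~\cite{KF94} read words over an infinite
alphabet and keep a bounded number of input letters in registers. They were
followed by many inequivalent models, each with its own compromise between
expressive power, closure properties, and decidability; see the
survey~\cite{Seg06}. It is natural to ask whether any of these compromises is
forced.

One of the best studied models is the one-way alternating automaton with a
single register. These automata are closed under Boolean operations, subsume
future-time temporal logic with one freeze register, and have decidable
emptiness~\cite{DL09,GKP14}. Emptiness remains decidable when letters are
compared by a linear order, and in that setting the model is closely tied to
one-clock alternating timed automata~\cite{FHL16}. Recently,
Danieli~\cite{Dan25} proved a pumping lemma for the automata with equality
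tests. He deduced that their sets of word lengths are semi-linear, and showed
that both results fail with two registers.

The limits of the model have been found one feature at a time. A second
register or past operators make the corresponding logic
undecidable~\cite{DL09}. Figueira~\cite{Fig12} found two decidable forms of
quantification over letters, and showed that their duals are undecidable.
Exact borders of decidability are known within particular families of logics,
such as freeze logic with ordered attributes~\cite{DT16} and two-variable
logic with guarded regular predicates~\cite{GMR26}. These results leave room
for a decidable extension by some feature not yet considered.

Over finite alphabets there are theorems that exclude all extensions at once,
in the manner of Lindstr\"om's characterization of first-order
logic~\cite{Lin69}. Every non-regular language generates the arithmetical
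hierarchy under Boolean operations and rational transductions~\cite{ZKL17},
and there is a related theorem for $\omega$-languages~\cite{BKSZ20}. Both
rely on projection of labels. This operation is unavailable here: together
with complement it already makes one-register automata undecidable.

Our main result is a theorem of this kind for one-register alternating
automata over $(\Q,<)$. \emph{Every language that these automata do not
accept yields an undecidable formalism when it is added as a temporal
connective.} The language need not be given by an automaton or a formula.
Every such language also destroys semi-linearity and a shrinking property.
Thus properties of the kind established in~\cite{Dan25} characterize the
model.

On the way we obtain a machine-independent description of the accepted
languages. Myhill--Nerode theorems are known for deterministic register
automata~\cite{FK03,BKL14}; we know of none for the alternating model. The
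description and the shrinking characterization also hold for the equality
automata of~\cite{DL09,Dan25}. The general undecidability proof uses order
tests in the surrounding expression. With equality tests alone, we prove it
for a class of connectives that includes all deterministic register automata.

Section~\ref{s:automata} recalls the automata.
Section~\ref{s:mn} proves the Myhill--Nerode theorem and the elimination of
order. Section~\ref{s:expr} defines temporal expressions, and
Section~\ref{s:main} states the main theorem. Its applications are given in
Section~\ref{s:app} and its proof in Section~\ref{s:proof}.
Section~\ref{s:remarks} lists the questions that remain.

\section{Alternating automata with one register}\label{s:automata}

We fix some notation and terminology.
\begin{itemize}
\item A \emph{word} is a finite sequence of pairs $(h,a)$, where the
\emph{label} $h$ belongs to a finite nonempty set $H$ and the \emph{value}
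$a$ belongs to $\Q$. Different languages may use different label sets.
\item The set of values of $u$ is $[u]$, its length is $|u|$, and the number
of its positions labelled $h$ is $|u|_h$. We say that $u$ is \emph{over}
$X\subseteq\Q$ if $[u]\subseteq X$.
\item The relation between $a$ and $b$ is denoted by
$\cmp(a,b)\in\{<,=,>\}$.
\item An \emph{automorphism} is an increasing bijection of $\Q$. Every
increasing bijection between finite subsets of $\Q$ extends to one.
\item A \emph{language} is a set of words invariant under automorphisms. An
\emph{equality language} is invariant under all permutations of $\Q$. The
latter are the usual data languages over an unordered infinite alphabet.
\item Subwords are obtained by deleting positions and need not be contiguous.
\end{itemize}

\begin{definition}
A \emph{one-register alternating automaton}, briefly an \emph{automaton}, is
a tuple $\langle S,s_0,F,\mu\rangle$. Here $S$ is a finite set of states,
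$s_0\in S$, $F\subseteq S$, and $\mu$ maps $S\times H\times\{<,=,>\}$ to
positive Boolean formulas over $S\times\{\keep,\load\}$, including true and
false.

A configuration is a pair $(s,a)$ with $a\in\Q\cup\{-\infty\}$, where
$-\infty$ stands for the empty register. It accepts the empty word $\eps$ if
$s\in F$. It accepts $(h,b)v$ if $\mu(s,h,\cmp(a,b))$ is true when
$(q,\keep)$ means ``$(q,a)$ accepts $v$'' and $(q,\load)$ means ``$(q,b)$
accepts $v$''. The automaton accepts the words accepted by $(s_0,-\infty)$.
It is an \emph{equality automaton} if $\mu(s,h,{<})=\mu(s,h,{>})$ for all $s$
and $h$.
\end{definition}

Up to inessential conventions on constants and the initial register, these
are the automata of~\cite{FHL16}, and equality automata are those
of~\cite{DL09,Dan25}. Emptiness is decidable for all of them~\cite{FHL16}.

As in~\cite{Dan25}, we analyze words from right to left and attach a set of
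states to each value.

\begin{definition}
A \emph{colour system} consists of a finite set $C$ of colours, an initial
colour $\gamma_0$, a set of accepting colours, and a function
$\delta:H\times\{<,=,>\}\times C\times C\to C$. It assigns to each word $v$ a
colouring $\chi_v:\Q\cup\{-\infty\}\to C$ by
\[
\chi_\eps(a)=\gamma_0,\qquad
\chi_{(h,b)v}(a)=\delta\bigl(h,\cmp(a,b),\chi_v(a),\chi_v(b)\bigr).
\]
It accepts $v$ if $\chi_v(-\infty)$ is accepting.
\end{definition}

\begin{proposition}\label{p:colour}
Automata and colour systems accept the same languages. Equality automata
correspond to systems in which $\delta$ does not distinguish $<$ from $>$.
\end{proposition}

\begin{proof}
Given an automaton, let $\chi_v(a)$ be the set of states $s$ such that
$(s,a)$ accepts $v$. Given a colour system, take the colours as states, with
only $\gamma_0$ accepting, and put
\[
\mu(\gamma,h,{\sim})=
\bigvee_{\delta(h,\sim,\alpha,\beta)=\gamma}(\alpha,\keep)\wedge(\beta,\load).
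\]
By induction, $(\gamma,a)$ accepts $v$ exactly when $\chi_v(a)=\gamma$. Add
an initial state that behaves as the disjunction of the accepting colours.
Both translations preserve indifference between $<$ and $>$.
\end{proof}

The \emph{record} of $v$ on a finite set $X=\{a_1<\dots<a_m\}$ is
\[
\rec(v,X)=\bigl(\chi_v(-\infty),\ \chi_v(a_1)\cdots\chi_v(a_m)\bigr).
\]
The next proposition follows by induction on word length. Its second part is
a case of the substructure lemma of dynamic complexity~\cite{GMS12}.

\begin{proposition}\label{p:local}
For every automorphism $\pi$, $\rec(\pi v,\pi X)=\rec(v,X)$. If
$\rec(v,X)=\rec(v',X)$ and $u$ is over $X$, then $\rec(uv,X)=\rec(uv',X)$.
\end{proposition}

We also need two facts about a finite alphabet $C$. By Higman's
lemma~\cite{Hig52}, finite sequences over a well-quasi-order are
well-quasi-ordered by embedding; in particular, $C^*$ is well-quasi-ordered
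by the subword relation. A \emph{product} is a concatenation of
\emph{factors} of the form $B^*$, with $B\subseteq C$, or $\{\beta,\eps\}$,
with $\beta\in C$. Every subword-closed subset of $C^*$ is a finite union of
products~\cite{ACBJ04}.

\section{A Myhill--Nerode theorem for alternating automata}\label{s:mn}

\begin{definition}
A word $u$ \emph{separates} $v$ and $v'$, with respect to $L$, if exactly one
of $uv$ and $uv'$ belongs to $L$. The language $L$ has \emph{depth} at most
$k$ if, whenever $u$ separates $v$ and $v'$, some word over $[u]$ of length
at most $k$ separates them.
\end{definition}

\begin{definition}
Write $u[b/a]$ for $u$ with every occurrence of $a$ replaced by $b$. Values
$a<b$ are \emph{interchangeable} for $v$ if
\[
uv\in L\iff u[b/a]\,v\in L
\]
for every word $u$ having no value in the interval $(a,b]$. The language $L$
has \emph{width} at most $c$ if no word $v$ admits $c+1$ pairwise
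non-interchangeable values.
\end{definition}

\begin{example}
The language of words with pairwise distinct values has depth at most $1$.
Indeed, if $uv$ belongs to it and $uv'$ does not, then either $v'$ repeats a
value or a single letter of $u$ has its value in $v'$. The width is at most
$2$, because it only matters whether a value occurs in $v$.
\end{example}

\begin{theorem}\label{t:mn}
A language is accepted by an automaton if and only if it has finite depth and
finite width.
\end{theorem}

\begin{proof}[Proof of necessity]
Fix a colour system for $L$. Suppose $a<b$ and $\chi_v(a)=\chi_v(b)$, and let
$u$ have no value in $(a,b]$. Take an automorphism $\pi$ that sends $a$ to
$b$ and fixes the other values of $u$. Then $v$ and $\pi^{-1}v$ have the same
record on $[u]$. By Proposition~\ref{p:local},
\[
uv\in L\iff u\,\pi^{-1}(v)\in L\iff u[b/a]\,v\in L.
\]
Hence the width is at most $|C|$.

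Regard the pair of records $\rec(v,X)$, $\rec(v',X)$ as a pair of colours
together with a word over $C\times C$. Order these objects by equality of the
first components and the subword relation on the second. By
Proposition~\ref{p:local}, the set of lengths of separating words over $X$
depends only on this object, and it grows with the object. By Higman's lemma,
there are finitely many minimal objects for which the set is nonempty. Choose
one length for each. The largest of these lengths bounds the depth.
\end{proof}

For sufficiency, let $L$ have depth at most $k$ and width at most $c$. We
shall see that each suffix can be summarized by a colouring with $c$ colours.
The difficulty is to choose these colourings so that they can be updated one
value at a time.

The \emph{trace} of $v$ on a finite set $X$ is the set of words $u$ over $X$
with $uv\in L$. We identify $X$ with $\{1,\dots,|X|\}$ in increasing order
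and call $|X|$ the size of the trace. By invariance, the restriction of a
trace to a subset is a trace. If $\rho$ is a trace of size $m$ and $i\le m$,
then so is $\rho/(h,i)=\{u:u(h,i)\in\rho\}$. Since the depth is at most $k$,
a trace of given size is determined by its words of length at most $k$.

A \emph{template} $T$ consists of a product $P_T$, whose factors have
pairwise disjoint alphabets, and a trace $\rho_T(x)$ of size $|x|$ for every
$x\in P_T$. We require that deleting positions of $x$ restricts $\rho_T(x)$
to the remaining positions. Let $C_T$ be the set of colours used in $P_T$.

\begin{lemma}\label{l:templates}
There are finitely many templates such that every trace is $\rho_T(x)$ for
one of them and some $x\in P_T$.
\end{lemma}

\begin{proof}
Fix $v$ and $X$. Let $a<b<d$, where $a,b$ and $b,d$ are interchangeable. If
$u$ has no value in $(a,d]$, then $u[b/a]$ has none in $(b,d]$. Thus $a,d$
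are interchangeable, and interchangeability is a strict partial order. Its
antichains have size at most $c$. By Dilworth's theorem~\cite{Dil50}, $X$ is
a disjoint union of at most $c$ chains. Colour each value by its chain.

The \emph{type} of a word over $X$ specifies its labels, the comparisons
between its values, and their colours. We claim that the type of $u$
determines whether $uv\in L$. Let $u,u'$ have the same type, with values
$a_1<\dots<a_n$ and $b_1<\dots<b_n$, and put $m_i=\max(a_i,b_i)$. Replace
$a_i$ by $m_i$ in $u$, for $i=n,\dots,1$. At each step the current word has
no value in $(a_i,m_i]$, so membership is preserved. The same procedure turns
$u'$ into the same word. This proves the claim.

There are finitely many sets $R$ of types of length at most $k$. For
$x\in\{1,\dots,c\}^m$, let $R[x]$ consist of the words over $\{1,\dots,m\}$
whose type under the colouring $i\mapsto x_i$ belongs to $R$. Let $W_R$
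consist of those $x$ for which $R[x]$ is the set of words of length at most
$k$ of some trace of size $|x|$. This trace is unique, and by the claim every
trace arises in this way. The set $W_R$ is subword-closed, and passing to a
subword restricts the trace. Write each $W_R$ as a finite union of products,
and give each factor of each product its own copies of the colours.
\end{proof}

Fix these templates; their colour sets are pairwise disjoint. For a word $x$
with a distinguished position $i$, the \emph{view} $\widehat x$ is the word
with letters $\widehat x_j=(x_j,\cmp(j,i))$. The next lemma is an elementary
instance of the method of canonical functions~\cite{BPT13}.

\begin{lemma}\label{l:step}
For every template $T$, colour $\beta\in C_T$, and label $h$, there are a
template $T'$ and a function $f_{\beta,h}:C_T\times\{<,=,>\}\to C_{T'}$ such
that, whenever $x\in P_T$ and $x_i=\beta$,
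\begin{equation}\label{eq:step}
f_{\beta,h}(\widehat x)\in P_{T'}
\quad\text{and}\quad
\rho_{T'}\bigl(f_{\beta,h}(\widehat x)\bigr)=\rho_T(x)/(h,i).
\end{equation}
\end{lemma}

\begin{proof}
Define $x^{(N)}\in P_T$ by replacing each factor $\{\alpha,\eps\}$ by
$\alpha$ and each factor $B^*$ by $w_B^N$, where $w_B$ lists $B$. If
$\beta\in B$, use $w_B^N\beta w_B^N$ instead and distinguish the middle
position. If $\beta$ has a factor $\{\beta,\eps\}$, distinguish its only
occurrence. Each pair $(x,i)$ in the statement embeds in $x^{(N)}$ for
$N\ge|x|$, with $i$ sent to the distinguished position.

Fix $N$ and take $M$ much larger. If $i$ is the distinguished position of
$x^{(M)}$, then $\rho_T(x^{(M)})/(h,i)=\rho_{T'}(y)$ for some $T'$ and $y$.
In each power $w_B^M$, choose $N$ copies of $w_B$ on which $y$ is the same,
and delete the other copies. What remains is $x^{(N)}$, and on it the letter
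of $y$ is a function $f$ of the letter of the view. Extend $f$ arbitrarily to
a total function. The pair $(T',f)$ satisfies~\eqref{eq:step} for $x^{(N)}$,
and hence, by restriction, for all $x$ of length at most $N$. There are
finitely many pairs $(T',f)$, so one of them works for infinitely many $N$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:mn}]
All traces of $\eps$ of a given size are equal. Represent a large one by a
template and restrict it to the positions of one colour. Since there are
finitely many colours, some $T_0$ and $\gamma_0$ have the property that, for
all $m$, $\gamma_0^m\in P_{T_0}$ and $\rho_{T_0}(\gamma_0^m)$ is the trace of
$\eps$ of size $m$.

Take the colours of all templates, with $\gamma_0$ initial. Put
$\delta(h,{\sim},\alpha,\beta)=f_{\beta,h}(\alpha,{\sim})$ if $\alpha$ and
$\beta$ belong to the same template, and define $\delta$ arbitrarily
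otherwise. We claim that for every $v$ there is a template $T$ such that
\begin{itemize}
\item all colours $\chi_v(a)$, including $\chi_v(-\infty)$, belong to $C_T$;
and
\item for every finite $X$, the colours of $X$, in increasing order, form a
word $x\in P_T$, and $\rho_T(x)$ is the trace of $v$ on $X$.
\end{itemize}
This holds for $\eps$. To pass from $v$ to $(h,b)v$, add $b$ to $X$, apply
Lemma~\ref{l:step} with $\beta=\chi_v(b)$, and restrict to $X$. Finally,
declare the colours of $T$ accepting if $\eps\in\rho_T(\eps)$. The case
$X=\emptyset$ shows that this system accepts $L$.
\end{proof}

The same construction removes unnecessary order tests.

\begin{theorem}\label{t:order}
An equality language accepted by an automaton is accepted by an equality
automaton.
\end{theorem}

\begin{proof}
Use the templates above. Now every permutation of $\{1,\dots,m\}$ maps traces
of size $m$ to traces. We claim that
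\begin{equation}\label{eq:perm}
\rho_T(\pi x)=\pi\rho_T(x)
\end{equation}
whenever $\pi$ permutes the positions of $x$ and both $x$ and $\pi x$ lie in
$P_T$. Such a permutation is a product of adjacent transpositions inside
starred factors. So let $x=x'\alpha\beta x''$, with $\alpha,\beta$ in the
same starred factor, and let $\pi$ exchange these two positions.

Consider $z=x'(\alpha\beta)^Nx''\in P_T$, whose middle positions are
$p_1<q_1<\dots<p_N<q_N$. Permute $\rho_T(z)$ so that these positions come in
the order $p_1,\dots,p_N,q_1,\dots,q_N$. The result is a trace
$\rho_{T'}(y)$. For large $N$, some $p_i,p_j$ with $i<j$ receive the same
colour in $y$. Its restrictions to $x'p_iq_ix''$ and to $x'p_jq_ix''$ are
then equal. The first is $\rho_T(x'\alpha\beta x'')$. Since $q_i<p_j$ in $z$,
the second is $\rho_T(x'\beta\alpha x'')$ with its two middle positions
exchanged. This proves~\eqref{eq:perm}.

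We may therefore use~\eqref{eq:perm} to extend $\rho_T$ to all rearrangements
of words in $P_T$. Modify $f_{\beta,h}$ as follows. If the factor of $\alpha$
comes after that of $\beta$, use $f_{\beta,h}(\alpha,{>})$ for both $<$ and
$>$. Otherwise use $f_{\beta,h}(\alpha,{<})$ for both. Any rearranged word
with a distinguished $\beta$ can be sorted into $P_T$ so that the
distinguished position is last in its factor. On the view of the sorted word,
the old and new functions agree. Undoing the sorting gives~\eqref{eq:step}
for the new function, with $P_T$ and $P_{T'}$ closed under rearrangement. The
preceding proof now yields a colour system that does not distinguish $<$ from
$>$.
\end{proof}

\section{Temporal expressions}\label{s:expr}

\begin{definition}
A \emph{basic language} is given by a regular language $R$ over
$H\times\{<,=,>\}$. It consists of the words $(h_1,a_1)\cdots(h_n,a_n)$ such
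that
\[
(h_1,\cmp(a_1,a_1))\cdots(h_n,\cmp(a_1,a_n))\in R.
\]
A \emph{filter} is a deterministic finite-state machine that reads the labels
of a word from left to right and either deletes or relabels each position.
The values of the remaining positions are unchanged.
\end{definition}

Thus a basic language freezes the first value and tests a regular property.

\begin{definition}
An \emph{expression over $L$} is built from basic languages and a symbol for
$L$ by the following operations:
\begin{itemize}
\item union and complement;
\item $\Ev K=\{w:\text{some suffix of $w$ belongs to }K\}$; and
\item $\tau^{-1}K=\{w:\tau(w)\in K\}$, where $\tau$ is a filter.
\end{itemize}
The class of languages so defined is $\TL[L]$. An \emph{equality expression}
uses only basic languages in which $R$ does not distinguish $<$ from $>$.
These expressions define the class $\TL_=[L]$.
\end{definition}

\begin{proposition}\label{p:closure}
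The languages of automata include the basic languages and are effectively
closed under the three operations above. The same holds for equality automata
and the basic languages of equality expressions.
\end{proposition}

\begin{proof}
For a basic language, load the first value and simulate a finite automaton.
Use disjunction for union and dualization for complement. For $\Ev$, add a
state that skips letters with the register empty. For $\tau^{-1}$, keep the
state of $\tau$ in the finite control and do nothing else at deleted
positions.
\end{proof}

\begin{remark}\label{r:express}
We describe expressions in words. Labels will record the part of the word to
which a position belongs and its role in that part. Correct layout is then a
regular condition on labels. By means of $\neg\Ev\neg$, we can require at
every position with a given label any Boolean combination of conditions of
the following two forms.
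\begin{enumerate}
\item The suffix has a regular property that refers to labels and to
comparisons with the current value. A value a fixed number of positions ahead
may be used instead, since deleting the first letter is a filter.
\item The word $x$ separates $v$ and $v'$ with respect to a language $K$
already defined. Here $x,v,v'$ occur in this order in the suffix and can be
extracted by finite-state control. This condition is the symmetric difference
of $\tau^{-1}K$ and $\tau'^{-1}K$, for filters producing $xv$ and $xv'$.
\end{enumerate}
\end{remark}

\section{The Lindstr\"om theorem}\label{s:main}

A set of natural numbers is \emph{semi-linear} if it is a finite union of
sets $\{a+ib:i\ge0\}$. A language $K$ is \emph{shrinkable} if there is a
constant $N$ such that, whenever $uv\in K$, we have $u'v\in K$ for some $u'$
over $[u]$ with $|u'|\le N$.

\begin{theorem}\label{t:main}
For every language $L$, the following are equivalent.
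\begin{enumerate}
\item[(a)] $L$ is accepted by a one-register alternating automaton.
\item[(b)] $L$ has finite depth and finite width.
\item[(c)] Emptiness is decidable for expressions over $L$.
\item[(d)] For every $K\in\TL[L]$ and every label $h$, the set
$\{|w|_h:w\in K\}$ is semi-linear.
\item[(e)] Every language in $\TL[L]$ is shrinkable.
\end{enumerate}
If these conditions fail, the halting problem reduces to nonemptiness of
expressions over $L$.
\end{theorem}

For unordered alphabets we have the following addition.

\begin{theorem}\label{t:equality}
For an equality language $L$, conditions \textup{(a)--(e)} are also
equivalent to each of the following.
\begin{enumerate}
\item[(a$'$)] $L$ is accepted by an equality automaton.
\item[(e$'$)] Every language in $\TL_=[L]$ is shrinkable.
\end{enumerate}
If $L$ has finite depth, they are further equivalent to the following.
\begin{enumerate}
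\item[(c$'$)] Emptiness is decidable for equality expressions over $L$.
\end{enumerate}
\end{theorem}

\subsection{Theorem~\ref{t:main} vs.\ the pumping lemma}

The pumping lemma of~\cite{Dan25} repeats a factor near the right end of an
accepted word. It relates to our conditions as follows.
\begin{itemize}
\item Pumping is not sufficient for acceptance. It holds for all
finite-memory automata~\cite{Dan25}, including the one in
Example~\ref{e:pair} below. Condition (b) is both necessary and sufficient.
\item The pumped factor cannot always be deleted~\cite{Dan25}. Condition (e)
shortens the word at its other end, by replacing a whole prefix.
\item The semi-linearity theorem of~\cite{Dan25} counts all positions.
Condition (d) counts the positions with a chosen label.
\end{itemize}

\begin{remark}
The operator $\Ev$ cannot be omitted from Theorem~\ref{t:main}.
Deterministic automata with many registers have the other closure properties
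and decidable emptiness. The decidable extensions in~\cite{Fig12} are
consistent with the theorem because they are not closed under complement.
\end{remark}

\section{Some applications of Theorem~\ref{t:main}}\label{s:app}

\subsection{Disproving membership}

By Theorem~\ref{t:mn}, a language can fail to be accepted for only two
reasons. Here is an example of each.

\begin{example}
Let $L_\supseteq$ consist of the words $uw$ such that $u$ is labelled by $1$,
$w$ is labelled by $2$, and $[u]\supseteq[w]$. Let $v$ list $n$ distinct
values with label $2$, and let $v'=(2,0)(1,0)$. No word of $L_\supseteq$ ends
in $v'$, so the shortest word separating $v$ and $v'$ has length $n$. Hence
the depth is infinite. The same argument applies to the variant without
repeated values, which is used in~\cite{Dan25} to refute closure under
reversal.
\end{example}

\begin{example}\label{e:pair}
Use a single label, and let $L_{\mathrm{pair}}$ consist of the words whose
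first two values occur again later, consecutively and in the same order. A
deterministic automaton with two registers accepts it. Let
$v=a_1b_1\cdots a_nb_n$, where $a_1<\dots<a_n<b_1<\dots<b_n$. For $i<j$, the
word $a_ib_iv$ belongs to the language and $a_jb_iv$ does not. Hence the
width is infinite.
\end{example}

\subsection{The border of decidability}

\begin{corollary}
Consider the formalisms for languages over $(\Q,<)$ that effectively contain
the basic languages and are effectively closed under Boolean operations,
$\Ev$, and inverse filters. Among those with decidable emptiness there is a
most expressive one, namely one-register alternating automata.
\end{corollary}

\begin{proof}
The automata are such a formalism by Proposition~\ref{p:closure}. Every
language of any other such formalism satisfies (c).
\end{proof}

\begin{corollary}
Let $R\subseteq H^*$, and let $L$ consist of the words whose sequence of
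labels belongs to $R$. Emptiness of expressions over $L$ is decidable if and
only if $R$ is regular.
\end{corollary}

\begin{proof}
If $R$ is regular, then $L$ is basic. If $L$ has depth at most $k$, then each
set $\{u:uv\in R\}$ is determined by its words of length at most $k$. There
are finitely many such sets, so $R$ is regular.
\end{proof}

\begin{corollary}
Let $L$ be accepted by a deterministic register automaton with equality tests
and any number of initially empty registers. Emptiness of equality
expressions over $L$ is decidable if and only if $L$ is accepted by a
one-register alternating equality automaton.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:equality}, it suffices to show that $L$ has finite depth.
For this we show that the configuration reached by $u$ is also reached by a
word over $[u]$ of bounded length. With $r$ registers, a transition involves
at most $r+1$ values. Choose $Z\subseteq[u]$ of size $\min(r+1,|[u]|)$
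containing the final register contents. Go backwards through the run,
renaming each transition so that it uses only values in $Z$ and ends in the
configuration already chosen. This gives a run over $Z$ between the same two
configurations. After its loops are removed, its length is bounded by the
number of configurations over $r+1$ values.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

The argument has three parts.
\begin{enumerate}
\item We show that the languages of automata have the semi-linearity
property, and we relate shrinking to depth.
\item We show that a language of finite depth and infinite width defines
long paths. Reachability along these paths is not shrinkable, which leads to
another language of infinite depth.
\item We use any language of infinite depth to detect errors in the
simulation of a Turing machine.
\end{enumerate}

\subsection{Semi-linearity and shrinking}

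\begin{lemma}\label{l:semilinear}
If an automaton accepts $K$, then $\{|w|_h:w\in K\}$ is semi-linear.
\end{lemma}

\begin{proof}
Fix a colour system for $K$, and let $D_n$ be the set of all records
$\rec(v,X)$ with $|v|_h=n$ and $X$ finite. For each first component, the
second components in $D_n$ form a subword-closed set. Such sets are
well-quasi-ordered by inclusion: apply Higman's lemma first to products, as
sequences of factors, and then to finite unions of products. Hence
$D_i\subseteq D_j$ for some $i<j$.

This inclusion implies $D_{i+1}\subseteq D_{j+1}$. Indeed, write a word with
$i+1$ labels $h$ as $uv$, where $|v|_h=i$, and let $X$ be finite. The record
$\rec(v,X\cup[u])$ belongs to $D_j$. After applying an automorphism, we may
write it as $\rec(v',X\cup[u])$ with $|v'|_h=j$. By
Proposition~\ref{p:local}, $\rec(uv,X)=\rec(uv',X)\in D_{j+1}$.

A number $n$ belongs to our set exactly when some record in $D_n$ has an
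accepting first component. From $i$ onwards, the set is therefore closed
under addition of $j-i$, so it is semi-linear.
\end{proof}

\begin{lemma}\label{l:shrink}
All languages in $\TL[L]$ are shrinkable if and only if all of them have
finite depth. The same holds for $\TL_=[L]$.
\end{lemma}

\begin{proof}
Let $K$ belong to the class and let $\$$ be a new label. Regarded as a
language with this additional label, $K$ still belongs to the class. A word
$u$ then separates $v$ and $(\$,0)$ exactly when $uv\in K$. So a bound on its
depth is a shrinking constant for $K$.

Conversely, the class contains the language of all words
$u(\$,a)v(\$,b)v'$ such that $u,v,v'$ avoid $\$$ and $u$ separates $v$ and
$v'$ with respect to $K$. A shrinking constant for this language bounds the
depth of $K$.
\end{proof}

\subsection{From infinite width to long paths}\label{s:paths}

A \emph{pattern} is a word $p$ with variables $x_0,\dots,x_r$ in place of
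values, each variable occurring at least once. Substituting a tuple $\bar y$
of values gives the word $p(\bar y)$. Let $r\ge1$. A \emph{description} is a
tuple $D=(v,v',Y_0,\dots,Y_r)$, where the $Y_s$ are finite sets of values. A
tuple $\bar y\in Y_0\times\dots\times Y_r$ is \emph{valid} for $D$ if
$p(\bar y)$ separates $v$ and $v'$ with respect to $L$. Its \emph{edge} is
the set $\{y_0,y_1\}$. Let $E(D)$ be the set of edges of valid tuples.

\begin{lemma}\label{l:paths}
Let $L$ have finite depth and infinite width. There is a pattern such that,
for infinitely many $n$, there are distinct values $q_1,\dots,q_{2n}$ and
descriptions $D_1,D_2$ with
\[
E(D_1)=\bigl\{\{q_{2i-1},q_{2i}\}:1\le i\le n\bigr\},\qquad
E(D_2)=\bigl\{\{q_{2i},q_{2i+1}\}:1\le i<n\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $k$ bound the depth. It suffices to find, for each $n\ge3$, a suitable
pattern of length at most $k$, since there are finitely many of these. We
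shall pass to subsequences by Ramsey's theorem. The arities and the numbers
of colours depend only on $k$ and $H$, so all subsequences can be taken as
long as needed.

\emph{Step 1: a sequence of witnesses.}
Choose $v$ and pairwise non-interchangeable values $a_1<\dots<a_N$. For
$i<j$, let $u$ witness that $a_i,a_j$ are not interchangeable. Let $\pi$ be
an automorphism that sends $a_i$ to $a_j$ and fixes the other values of $u$.
Then $u$ separates $v$ and $\pi^{-1}v$, and so does a word $u'$ over $[u]$ of
length at most $k$. Since $\pi u'=u'[a_j/a_i]$, the word $u'$ is again a
witness. On a subsequence, all these witnesses have the form
$p(a_i,\bar z_{ij})$ for one pattern $p$, where the entries of $\bar z_{ij}$
lie outside $[a_i,a_j]$.

Let $t(a,\bar z)$ be the truth value of $p(a,\bar z)\,v\in L$. For $i<l<j$,
the value $t(a_l,\bar z_{ij})$ differs from exactly one of
$t(a_i,\bar z_{ij})$ and $t(a_j,\bar z_{ij})$. On a subsequence it is always
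the first or always the second. In the first case, fix $j$ to be the last
index. In the second, fix $i$ to be the first index and reverse the
numbering. Discard the fixed index. Either way, we obtain a strictly monotone
sequence $(a_i)$ and tuples $\bar z_i=(z_i^1,\dots,z_i^r)$ such that, for
$i<l$,
\begin{equation}\label{eq:witness}
t(a_i,\bar z_i)\ne t(a_l,\bar z_i),
\quad\text{and $\bar z_i$ avoids the closed interval between $a_i$ and $a_l$.}
\end{equation}

\emph{Step 2: a second suffix.}
Pass to a further subsequence, indexed by $0,\dots,2M+1$, with two
properties. First, the comparison between a given coordinate of
$(a_i,\bar z_i)$ and a given coordinate of $(a_j,\bar z_j)$ depends only on
$\cmp(i,j)$. Second, $t(a_i,z^1_{j_1},\dots,z^r_{j_r})$ depends only on the
order type of $(i,j_1,\dots,j_r)$.

For even $i$ and $j$, the tuple $\bar z_j$ avoids the closed interval between
$a_i$ and $a_{i+1}$. For $j=i$ this is~\eqref{eq:witness}. For $j\ne i$, each
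entry compares in the same way with $a_i$ and with $a_{i+1}$. These intervals
are also pairwise disjoint. Hence some automorphism $\pi$ fixes $\bar z_j$
for all even $j$ and sends $a_i$ to $a_{i+1}$ for all even $i$. Put
$v'=\pi^{-1}v$.

Call a tuple $(i,j_1,\dots,j_r)$ of even indices \emph{good} if
$p(a_i,z^1_{j_1},\dots,z^r_{j_r})$ separates $v$ and $v'$. Equivalently,
\[
t(a_i,z^1_{j_1},\dots,z^r_{j_r})\ne t(a_{i+1},z^1_{j_1},\dots,z^r_{j_r}).
\]
Goodness depends only on the order type. The tuples $(i,\dots,i)$ are good
by~\eqref{eq:witness}. A tuple in which no $j_s$ equals $i$ is not good,
because changing $i$ to $i+1$ preserves its order type. In particular,
$r\ge1$.

\emph{Step 3: a matching.}
Choose a good tuple for which the nonempty set $J=\{s:j_s=i\}$ has least
size. Renaming variables, assume $1\in J$. Keeping the order type, move each
$j_s$ with $s\notin J$ among the first $r$ even indices if $j_s<i$, and among
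the last $r$ if $j_s>i$. Fix these indices, and let $I$ consist of $n$ even
indices between the two groups. When $i$ and the $j_s$ with $s\in J$ range
over $I$, the tuple is good exactly when all these indices are equal. Indeed,
any other good tuple would contradict the minimality of $J$.

Put $Y_0=\{a_i:i\in I\}$. Put $Y_s=\{z_i^s:i\in I\}$ for $s\in J$, and
$Y_s=\{z^s_{j_s}\}$ for the remaining $s$. The description
$D_1=(v,v',Y_0,\dots,Y_r)$ has exactly the edges $\{a_i,z_i^1\}$ with
$i\in I$. The values $z_i^1$ are distinct, since otherwise a good tuple and a
tuple that is not good would give the same word. By Step~2, they lie outside
$Y_0$. Rename the pairs $(a_i,z_i^1)$, in the order of their indices, as
$(b_1,c_1),\dots,(b_n,c_n)$.

\emph{Step 4: a path.}
The sequences $(b_i)$ and $(c_i)$ are strictly monotone, and $\cmp(b_i,c_j)$
depends only on $\cmp(i,j)$. Reversing the numbering if necessary, assume
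that $(c_i)$ increases. Let $D^\circ$ be $D_1$ with $b_n$ removed from $Y_0$.

Suppose that $b_2$ compares in the same way with $c_1$ and $c_3$. It then
compares in this way with $c_2$ too, so all the $b_i$ lie on one side of all
the $c_j$. Some automorphism $\sigma$ sends $b_i$ to $b_{i+1}$ and fixes
$c_i$, for every $i<n$. Take $D_2=\sigma D^\circ$ and the sequence
$b_1,c_1,\dots,b_n,c_n$.

Otherwise $c_1<b_2<c_3$. Then $c_i<b_j$ and $b_i<c_j$ for all $i<j$. In
particular $b_1<c_2<b_3$, so $(b_i)$ increases. If $q_1<\dots<q_{2n}$ lists
all these values, then $\{b_i,c_i\}=\{q_{2i-1},q_{2i}\}$. Take
$D_2=\sigma D^\circ$, where $\sigma$ sends $q_m$ to $q_{m+1}$ for $m<2n$.
\end{proof}

Fix this pattern $p$. A \emph{directory} is a word that lists two
descriptions $D_1,D_2$, a start value, and an end value. Its first label is
used nowhere else. A \emph{link} is a word $p(\bar y)$ whose labels also
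specify a \emph{kind} $e\in\{1,2\}$ and designate one of $y_0,y_1$ as its
\emph{source} and the other as its \emph{target}. A \emph{walk} is a nonempty
sequence of links such that
\begin{itemize}
\item the tuple of each link of kind $e$ is valid for $D_e$;
\item the target of each link but the last is the source of the next; and
\item the first source is the start value and the last target is the end
value.
\end{itemize}
If the directory follows the walk, these conditions have the forms in
Remark~\ref{r:express} and use only equality tests.

\begin{corollary}\label{c:paths}
If $L$ has finite depth and infinite width, then some language in $\TL_=[L]$
is not shrinkable.
\end{corollary}

\begin{proof}
Take the language of walks followed by their directories. The directory given
by Lemma~\ref{l:paths}, with start $q_1$ and end $q_{2n}$, has a walk, but
each of its walks has at least $2n-1$ links.
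\end{proof}

\subsection{From infinite depth to exact computations}\label{s:simulation}

One register can check that every tape cell of a configuration reappears in
the next configuration. It cannot check that no cell has been inserted. This
familiar simulation with insertion errors underlies the lower bounds for the
model; see~\cite{DL09,LW08}. To exclude the errors we adapt Lindstr\"om's
idea~\cite{Lin69} of describing two objects that differ but pass the same
small tests. A separating word is written before the computation, and the
initial tape is at least as large as this word. After the computation we test
that no word smaller than the final tape is separating. The tape therefore
cannot have grown. Most of the work is to make this last test exhaustive,
although it too suffers from insertions.

A \emph{machine} will be a deterministic Turing machine that starts on a
blank tape of finite length, detects its ends, and never leaves it. Its
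configurations are written as words of that length. The pairs of consecutive
configurations, read letter by letter, form a regular language. We assume
that a machine makes at least one step before it halts.

\begin{lemma}\label{l:simulation}
Let $K$ have infinite depth. There is an infinite set $\Lambda$ of positive
integers with the following property. From a machine $M$ one can compute an
expression over $K$, defining a language $K_M$ with a label $\sharp$, such
that
\begin{enumerate}
\item if $w\in K_M$, then $M$ accepts some blank tape in exactly
$|w|_\sharp$ steps; and
\item if $M$ accepts a blank tape of length $\ell\in\Lambda$ in $t$ steps,
then $|w|_\sharp=t$ for some $w\in K_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Separation refers to $K$, whose labels we take to be $1,\dots,m-1$. Put
$\cost(u)=|u|\cdot|[u]|$. Call $(u,v,v')$ \emph{minimal} if $u\ne\eps$
separates $v$ and $v'$, and no word over $[u]$ of smaller cost does. Let
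$\Lambda$ be the set of numbers $\cost(u)$ for minimal triples. For each $k$,
some pair $v,v'$ is separated over some finite set, but only by words longer
than $k$. A word of least cost among these gives a minimal triple. So
$\Lambda$ is infinite.

\emph{The first three parts of a word.}
A word of $K_M$ consists of a \emph{witness}, a \emph{gauge}, a
\emph{table}, an \emph{enumeration}, and two words $v,v'$, in this order.
Labels mark certain positions as \emph{tokens}, \emph{heads}, \emph{items},
or \emph{cells}; we use the same names for their values.

The witness is a nonempty word $u$ with a token after each letter. The tokens
strictly increase, and $u$ separates $v$ and $v'$.

The gauge is a sequence of groups. A group is a head followed by a list of
pairs, each consisting of a cell and an item. Every token is the head of some
group, and every value of $u$ is an item of every group. The cells strictly
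increase throughout the gauge. It therefore has at least $\cost(u)$ distinct
cells.

The table is a sequence of rows $B_1,\dots,B_t$, with $t\ge1$. Each row is
preceded by a position labelled $\sharp$, and this label occurs nowhere else.
A row is a strictly increasing list of cells, each labelled with an
\emph{old} and a \emph{new} symbol. In every row the old symbols spell a
configuration of $M$ and the new symbols spell its successor. The old
configuration of $B_1$ is initial, and the new configuration of $B_t$ is
accepting. Every cell of the gauge occurs in $B_1$. For $i<t$, every cell of
$B_i$ occurs in $B_{i+1}$, with its new symbol as old symbol. Consequently,
\begin{equation}\label{eq:chain}
\cost(u)\le|B_1|\le\dots\le|B_t|.
\end{equation}

\emph{The enumeration.}
This is a nonempty sequence of \emph{entries}, and an entry is a nonempty
sequence of \emph{segments}. A segment is a nonempty, strictly increasing
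list of items. Some items are immediately preceded by a cell, which carries a
\emph{digit} from $\{1,\dots,m\}$. We impose the following conditions on each
entry.
\begin{itemize}
\item In every segment but the last, all items have a cell. In the last
segment, the items with a cell form a proper, possibly empty, prefix.
\item The cells strictly increase throughout the entry.
\item Each item of a segment other than the last occurs in the next segment.
\item The \emph{word of the entry} does not separate $v$ and $v'$. To obtain
this word, take from each segment but the last the first item whose digit is
less than $m$, if there is one, and use that digit as its label.
\end{itemize}

To relate consecutive entries we regard them as states of a counter. A
\emph{place} is a pair $(\mathrm{cell},a)$ or $(\mathrm{item},a)$ with
$a\in\Q$. Cell places are smaller than item places, and places of the same
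sort are ordered by value. A \emph{counter} is a function on places with
finite support, taking values in $\{0,\dots,m\}$ on cell places and in
$\{0,1\}$ on item places. We write $f\sqsupseteq g$ for pointwise comparison.
We write $f>g$ if $f$ is larger at the greatest place where the two differ.
The latter order is linear, and $f\sqsupseteq g$ implies $f\ge g$.

For an entry $e$, the counter $\inn(e)$ gives each cell of $e$ its digit,
each item of the first segment the value $1$, and all other places $0$.
Define $\out(e)$ in the same way from the last segment. Then
$\out(e)\sqsupseteq\inn(e)$.

The \emph{home places} are the item places of the values of $u$, and the cell
places of all cells of $B_t$ except its first. The counter $\full$ takes the
largest allowed value on home places and $0$ elsewhere. For a nonzero counter
$f$, its \emph{pivot} is the least place of its support. Let $f^-$ be one
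less than $f$ at the pivot, agree with $f$ above it, and agree with $\full$
below it. We require the following.
\begin{enumerate}
\item[(E1)] The first entry $e$ satisfies $\inn(e)\sqsupseteq\full$.
\item[(E2)] If $e'$ immediately follows $e$, then
$\inn(e')\sqsupseteq\out(e)^-$.
\item[(E3)] The last entry is a single item, at most as large as every value
of $u$.
\end{enumerate}

All the conditions defining $K_M$ have the forms in Remark~\ref{r:express}.
Only (E2) needs comment. The pivot of $\out(e)$ is the first cell of $e$ or,
if $e$ has no cell and hence only one segment, its first item. In both cases
it is the first position of $e$. Each cell of $e$, and each item of its last
segment, checks that it reappears in $e'$ as prescribed. Each home place
makes one check, from its position in $u$ or $B_t$: every entry that follows
an entry with a greater pivot gives it the largest allowed value under
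$\inn$. Each of these checks compares values with one fixed value.

\emph{Proof of the first assertion.}
Suppose that $|B_t|>\cost(u)$. Choose $\cost(u)$ home cells and divide them,
in increasing order, into $|u|$ blocks of size $|[u]|$. If the $i$th letter
of $u$ has label $h$ and the $j$th smallest value of $[u]$, give the $j$th
cell of the $i$th block the digit $h$. Give the other chosen cells the digit
$m$. Together with the item set $[u]$, this defines a counter $g$ with
$\full\sqsupseteq g$. For every counter $f$,
\begin{equation}\label{eq:skip}
f>g\quad\Longrightarrow\quad f^-\ge g.
\end{equation}
Indeed, the greatest place at which $f$ and $g$ differ lies in the support of
$f$. If it is above the pivot, then $f^->g$. If it is the pivot, then
$f^-\sqsupseteq g$.

By (E1), there is a last entry $e$ with $\inn(e)\ge g$. We have
$\out(e)\le g$. This follows from (E3) if $e$ ends the enumeration, and from
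(E2) and~\eqref{eq:skip} otherwise. Thus $\inn(e)=\out(e)=g$. All segments of
$e$ therefore list exactly $[u]$, and its cells and digits are those of $g$.
So the word of $e$ is $u$. This is impossible, since $u$ separates $v$ and
$v'$.

Hence all the terms in~\eqref{eq:chain} are equal. All rows list the same
cells in the same order, and the table is an accepting computation of $t$
steps.

\emph{Proof of the second assertion.}
Take a minimal triple with $\cost(u)=\ell$. Write the witness, a gauge with
exactly $\ell$ cells, and the table of the computation on these cells. List
in decreasing order all counters $f$ that satisfy $\full\sqsupseteq f$ and
have at least one item. The list starts with $\full$, passes from $f$ to
$f^-$, and ends with the least value of $u$ as a single item. For each $f$,
write the entry $e$ with $\inn(e)=\out(e)=f$. It is obtained by repeating the
item set $Z$ of $f$ until a segment is not completely supplied with cells.
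There are at most $\ell-1$ cells, so the word of $e$ is a word over
$Z\subseteq[u]$ of length at most $(\ell-1)/|Z|$. Its cost is less than
$\ell$. By minimality, it does not separate $v$ and $v'$. The resulting word
belongs to $K_M$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Conditions (a) and (b) are equivalent by Theorem~\ref{t:mn}. Assume (a). By
Proposition~\ref{p:closure}, expressions over $L$ translate effectively into
automata. This gives (c) by~\cite{FHL16}, (d) by Lemma~\ref{l:semilinear},
and (e) by Theorem~\ref{t:mn} and Lemma~\ref{l:shrink}.

Assume that (b) fails. Then (e) fails, by Lemma~\ref{l:shrink} if $L$ has
infinite depth and by Corollary~\ref{c:paths} otherwise. By
Lemma~\ref{l:shrink}, some $K\in\TL[L]$ has infinite depth. Fix an expression
for $K$ and apply Lemma~\ref{l:simulation}.

Given an ordinary Turing machine, let $M$ simulate it on empty input,
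accepting if it halts and rejecting if the tape runs out. Since $\Lambda$ is
infinite, $K_M$ is nonempty exactly when the given machine halts. This is the
required reduction, and (c) fails.

Finally, let $M$ count in binary and accept each tape of length $\ell$ after
at least $2^\ell$ steps. The set $\{|w|_\sharp:w\in K_M\}$ is infinite and
has at most $\log_2 n$ elements up to $n$. An infinite semi-linear set has
positive density, so (d) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equality}]
Conditions (a) and (a$'$) are equivalent by Theorem~\ref{t:order}. Clearly
(e) implies (e$'$) and (c) implies (c$'$). Condition (e$'$) gives finite
depth by Lemma~\ref{l:shrink}, and then finite width by
Corollary~\ref{c:paths}.

It remains to refute (c$'$) when $L$ has finite depth and infinite width. For
a machine $M$, consider words consisting of a table, an \emph{audit}, and a
directory. Each row of the table is now a walk, as in Section~\ref{s:paths}.
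Its links have kinds $1,2,1,\dots$, and only its last link has the end value
as target. The cells of the row are the sources of its links, and they must
be distinct. They carry old and new symbols, subject to the conditions of
Section~\ref{s:simulation} on configurations and on consecutive rows.

The audit is a sequence of \emph{tests} $p(\bar y)p(\bar y')$, each regarded
as a tuple of $N=2r+2$ values. Labels divide it into nested nonempty groups
of levels $0,\dots,N$. The whole audit has level $0$ and single tests have
level $N$. We require the following.
\begin{itemize}
\item Consecutive tests in a group of level $j$ agree on their first $j$
coordinates.
\item For $j<N$, every value in a row occurs as coordinate $j+1$ of some test
in every group of level $j$.
\item If the two tuples of a test are valid for the same description, their
edges are equal or disjoint.
\end{itemize}
By Remark~\ref{r:express}, these conditions form an equality expression.

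By induction on $j$, every $j$-tuple of values from the rows is the common
beginning of the tests in some group of level $j$. Thus the tuples of any two
links of the table occur together in a test. It follows that the kind and the
source of a link determine its target. All rows therefore have the same cells
in the same order, and the table is an accepting computation.

Conversely, Lemma~\ref{l:paths} supplies directories with walks of $2n-1$
cells for infinitely many $n$. For these directories, the audit that lists
all $N$-tuples of values from the rows satisfies the three conditions. Taking
$M$ as in the preceding reduction from the halting problem refutes (c$'$).
\end{proof}

\section{Concluding remarks}\label{s:remarks}

We have characterized one-register alternating automata in two ways. An
individual language is accepted exactly when its depth and width are finite.
The whole class is the largest one with the stated closure properties that is
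decidable, semi-linear, or shrinkable. The two descriptions are connected by
the fact that a long shortest separating word, whatever its origin, can
certify that a computation contains no insertion errors.

\textbf{Equality tests alone.}
The enumeration in Lemma~\ref{l:simulation} uses the order to run through all
short words over a set of values. We do not know whether (c$'$) implies
(a$'$) without the assumption of finite depth.

\textbf{Word lengths.}
The same construction gives no control over the lengths of $v$ and $v'$. This
is why (d) counts a chosen label. We leave open whether (d) can be replaced
by semi-linearity of the sets of word lengths, or by pumping in a bounded
suffix.

\textbf{Timed automata.}
The translations of~\cite{FHL16} preserve decision problems, but change the
words on which a connective acts. Hence Theorem~\ref{t:main} does not
transfer directly to timed words. It would be interesting to find closure
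conditions that single out one-clock alternating timed automata.

\end{document}
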